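# Dimers on the triangular lattice with free boundaries: exact solution on the rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dimer model on a rectangular piece of the triangular lattice with free boundaries on all four sides. The rectangle has an odd number $M=2m+1$ of rows of $L$ sites, and horizontal dimers have an arbitrary weight $c>0$. The partition function is an explicit double product times an $m\times m$ determinant built from Toeplitz and Hankel matrices, whose entries are Fourier coefficients of two explicit symbols. From it we obtain the bulk, surface and corner free energies, with an exponentially small error. Although the limiting symbols vanish on the unit circle, there is no logarithmic term, and the constant term does not depend on the aspect ratio.

## I. INTRODUCTION

Close-packed dimers form one of the basic solvable models of statistical mechanics. In 1961, Kasteleyn [1] and Temperley and Fisher [2] counted the dimer coverings of a rectangle of the square lattice by a double product, and Kasteleyn then reduced the problem on any planar graph to a Pfaffian [3]. The triangular lattice is the standard non-bipartite example. It carries a resonating valence bond phase [4], its dimer correlations decay exponentially [5], and its monomer correlations are known from block Toeplitz determinants [6, 7].

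These results rely on translation invariance, as do the exact finite-size expansions on the torus [8–10]. With free boundaries on all sides, the Kasteleyn matrix of the triangular lattice is not diagonalized by the sine transforms that work for the square lattice. To our knowledge, neither a counterpart of the Kasteleyn–Temperley–Fisher formula nor the corner free energy has been obtained.

A similar obstacle for the square lattice Ising model was overcome by Baxter [11] and Hucht [12]. Hucht used Schur complements to shrink the Pfaffian [12], and sums over transverse modes to reach Hankel and Toeplitz determinants with an explicit symbol [13]. We use both techniques below.

In this work we (i) eliminate every second row of the lattice, (ii) show that the remaining matrix is separable up to a perturbation of rank $2m$, (iii) halve the resulting determinant by a reflection, and (iv) evaluate it asymptotically. The main results are the exact formula (3.7) and the expansion (3.15). They cover rectangles with an odd number of rows and equal weights on the two slanted directions, including the isotropic lattice. We do not treat an even number of rows or three different weights.

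### A. The model

The sites are $(i,y)$ with $1\le i\le L$ and $1\le y\le M$. Site $(i,y)$ is drawn at height $y$, with abscissa $2i$ for odd $y$ and $2i-1$ for even $y$. Neighbours within a row are joined by an edge of weight $c$. Sites in adjacent rows whose abscissae differ by one are joined by an edge of weight $1$. The region has a straight top and bottom and two zigzag sides, and all its bounded faces are triangles.

We want to calculate

$$Z=\sum_{\text{perfect matchings}}c^{\,\text{number of horizontal dimers}} .\tag{1.1}$$

We assume $M=2m+1\ge3$, so coverings exist only for even $L$, which we also assume. Throughout, $\gamma$ and $C$ denote positive constants that depend only on $c$ and may change from line to line.

### B. Starting point

Let $N$ be the $L\times L$ shift matrix, with nonzero entries $N_{i,i+1}=1$, and set

$$D=N-N^{\top},\qquad P=I+N,\qquad Q=I-N .\tag{1.2}$$

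Define a skew-symmetric block tridiagonal matrix $K$, with one block row for each row of the lattice, by

$$K_{yy}=(-1)^{y+1}cD,\qquad K_{y,y+1}=-K_{y+1,y}^{\top}=\begin{cases}P,&y\text{ odd},\\ Q^{\top},&y\text{ even}.\end{cases}\tag{1.3}$$

Going counterclockwise around any triangle, the product of the three entries of $K$ is $-c$. Every bounded face therefore has an odd number of clockwise edges, and Kasteleyn's theorem [3] gives $Z^2=\det K$.

For the vertical direction, let $S$ be the $m\times m$ shift matrix and $J$ the $m\times m$ reflection, $J_{kl}=\delta_{k+l,m+1}$. We abbreviate

$$\Delta=S-S^{\top},\qquad A=I+\tfrac12(S+S^{\top}),\qquad B=I+S^{\top}.\tag{1.4}$$

Since $L$ is even, $\det D=1$. Taking the Schur complement of the $m+1$ odd rows and multiplying it by $c$, we get $Z^2=c^L\det\mathcal K$, where

$$\mathcal K=I\otimes\big(P^{\top}D^{-1}P+Q^{\top}D^{-1}Q-c^2D\big)-S^{\top}\!\otimes P^{\top}D^{-1}Q-S\otimes Q^{\top}D^{-1}P .\tag{1.5}$$

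Let $p,q\in\mathbb R^L$ be the indicator vectors of the odd and the even indices, and put $u=p+q$ and $v=q-p$. The identities (A.2) and (A.3) of Appendix A turn (1.5) into

$$\mathcal K=\mathcal K_0+B\otimes uv^{\top}-B^{\top}\!\otimes vu^{\top},\qquad \mathcal K_0=I\otimes(4D^{-1}-c^2D)-\Delta\otimes I .\tag{1.6}$$

The matrix $\mathcal K_0$ is separable, and the remainder has rank at most $2m$.

### C. The dispersion relation

The normal matrices $D$ and $\Delta$ have the eigenvalues $2\mathrm ix_j$ and $\tau_\mu=2\mathrm iy_\mu$, where

$$x_j=\cos\frac{\pi j}{L+1}\quad(1\le j\le L),\qquad y_\mu=\cos\omega_\mu,\quad \omega_\mu=\frac{\pi\mu}{m+1}\quad(1\le\mu\le m).$$

A pair of eigenvalues $(s,\tau)$ gives the eigenvalue $w(s,\tau)/s$ of $\mathcal K_0$, with

$$w(s,\tau)=4-\tau s-c^2s^2 .\tag{1.7}$$

Write $\mathcal I=\mathrm i[-2,2]$. The polynomial $w$ is positive on $\mathcal I\times\mathcal I$, because $w(2\mathrm ix,2\mathrm iy)=4(1+xy+c^2x^2)$. Using $\det D=1$ and the symmetry $(x,y)\mapsto(-x,-y)$, we find $\det\mathcal K_0=\Pi^2$, where

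$$\Pi=\prod_{j=1}^{L/2}\prod_{\mu=1}^{m}4\,(1+x_jy_\mu+c^2x_j^2).\tag{1.8}$$

## II. PARAMETRIZATION

### A. Horizontal modes

Let $F_0=0$, $F_1=1$ and $F_{r+1}=sF_r+F_{r-1}$ be the Fibonacci polynomials, so that $\det(s-D)=F_{L+1}(s)$. For $s\notin\mathcal I$ define

$$\kappa=\sqrt{1+4/s^2}\quad(\operatorname{Re}\kappa>0),\qquad \lambda=\tfrac s2(\kappa+1),\qquad \rho=\tfrac s2(\kappa-1).$$

Then $\lambda\rho=1$, $\lambda-\rho=s$ and $|\rho|<1$, and

$$F_r(s)=\frac{\lambda^r-(-\rho)^r}{s\kappa}.\tag{2.1}$$

For $\tau=2\mathrm i\sin\theta\in\mathcal I$, let $s_\pm$ be the roots of $w(\cdot,\tau)$. They stay in a compact set disjoint from $\mathcal I$, and they satisfy $s_++s_-=-\tau/c^2$ and $s_+s_-=-4/c^2$. The corresponding values $\kappa_\pm$ obey

$$\kappa_+^2+\kappa_-^2=2(1+c^2)-\sin^2\theta,\qquad \kappa_+^2\kappa_-^2=(1+c^2)^2-\sin^2\theta .$$

The set of roots is invariant under $s\mapsto-\bar s$, so $\kappa_\pm$ are either both positive or complex conjugate. Their product and sum are therefore the positive functions

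$$\Lambda=\kappa_+\kappa_-=\sqrt{(1+c^2)^2-\sin^2\theta},\qquad \Omega=\kappa_++\kappa_-=\sqrt{(1+\Lambda)^2-c^4}.\tag{2.2}$$

Both are even in $\tau$ and analytic near $\mathcal I$. We also need

$$\Xi=1+\Lambda+\Omega=-c^2\lambda_+\lambda_- \tag{2.3}$$

and the identity

$$\Omega^2-(1\pm\cos\theta)^2=2(c^2+\Lambda\mp\cos\theta)>0 .\tag{2.4}$$

### B. Vertical modes and symbols

The eigenvector of $\Delta$ belonging to $\tau_\mu$ has the components $\mathrm i^k\sin k\omega_\mu$. Hence every function of $\Delta$ is, up to phases, a Toeplitz matrix minus a Hankel matrix:

$$g(\Delta)_{kl}=\mathrm i^{k-l}\big(\hat g_{k-l}-\hat g_{k+l}\big),\qquad \hat g_r=\frac1{m+1}\sum_{\mu=1}^m g(\tau_\mu)\cos r\omega_\mu .\tag{2.5}$$

We extend this construction to general symbols. A vector $z\in\mathbb C^m$ has a unique continuation to a bounded sequence $\tilde z$ on $\mathbb Z$ with

$$\tilde z_{-k}=(-1)^{k+1}\tilde z_k,\qquad \tilde z_{m+1+k}=(-1)^{k+1}\tilde z_{m+1-k}\qquad(k\in\mathbb Z).\tag{2.6}$$

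In particular, $\tilde z_0=\tilde z_{m+1}=0$. For $\psi(\zeta)=\sum_r\psi_r\zeta^r$ analytic near the unit circle $\zeta=\mathrm e^{\mathrm i\theta}$, define the $m\times m$ matrix $T[\psi]$ by

$$(T[\psi]z)_k=\sum_r\psi_r\,\tilde z_{k+r},\qquad 1\le k\le m .\tag{2.7}$$

Thus $T[\zeta]=S$, $T[\zeta^{-1}]=S^{\top}$ and $T[1+\cos\theta]=A$.

Write $\psi^*(\zeta)=\psi(-1/\zeta)$, and call $g$ *symmetric* if $g^*=g$. Both reflections in (2.6) conjugate the shift on $\mathbb Z$ into minus its inverse. Convolution with a symmetric symbol therefore preserves (2.6), which gives

$$T[\psi g]=T[\psi]\,T[g]\qquad\text{for symmetric }g .\tag{2.8}$$

The sequences $\mathrm i^k\sin k\omega_\mu$ satisfy (2.6). They are combinations of $\zeta_\mu^k$ and $(-1/\zeta_\mu)^k$, where $\zeta_\mu=\mathrm i\mathrm e^{\mathrm i\omega_\mu}$. So for symmetric $g$ they are eigenvectors of $T[g]$, with eigenvalues $g(\zeta_\mu)$. In particular, a function of $\tau=\zeta-1/\zeta$ is mapped to the same function of $\Delta$.

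The points $\zeta_\mu$, $-1/\zeta_\mu$ and $\pm\mathrm i$ are $2m+2$ equally spaced points of the unit circle. With $\langle\cdot\rangle$ denoting the average over $\theta$, the trapezoidal rule gives, for symmetric analytic $g$,

$$\sum_{\mu=1}^m g(\zeta_\mu)=(m+1)\langle g\rangle-\tfrac12\big(g(\mathrm i)+g(-\mathrm i)\big)+O(\mathrm e^{-\gamma m}).\tag{2.9}$$

## III. RESULTS

### A. The boundary symbols

To handle the perturbation in (1.6), we need the matrix elements of

$$R(\tau)=(4D^{-1}-c^2D-\tau)^{-1}=D\,w(D,\tau)^{-1}$$

between $p$ and $q$. By (A.1) we have $q=D^{-1}e_1$ and $p=-D^{-1}e_L$. The required elements are therefore corner entries of $D^{-1}w(D,\tau)^{-1}$. We use the partial fraction expansion

$$\frac1{s\,w(s,\tau)}=\frac1{4s}+\sum_\pm\frac{r_\pm}{s-s_\pm},\qquad r_\pm=-\frac1{c^2s_\pm(s_\pm-s_\mp)} .\tag{3.1}$$

By Cramer's rule, the $(1,1)$ and $(L,L)$ entries of $(D-s)^{-1}$ are $-F_L/F_{L+1}$. The $(L,1)$ entry is $1/F_{L+1}$, and the $(1,L)$ entry is $-1/F_{L+1}$. It follows that $p^{\top}Rp=q^{\top}Rq=\alpha$ and $p^{\top}Rq=-q^{\top}Rp=\beta$, with the two symbols

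$$\alpha(\tau)=\sum_\pm r_\pm\frac{F_L(s_\pm)}{F_{L+1}(s_\pm)},\qquad \beta(\tau)=\frac14+\sum_\pm\frac{r_\pm}{F_{L+1}(s_\pm)} .\tag{3.2}$$

These are rational functions of $\tau$ without poles on $\mathcal I$. Where $s_+=s_-$, formula (3.2) is understood as a limit. Since $F_L$ is odd and $F_{L+1}$ is even, $\alpha$ is odd and $\beta$ is even. In terms of $u$ and $v$,

$$u^{\top}Ru=v^{\top}Rv=2\alpha,\qquad u^{\top}Rv=-v^{\top}Ru=2\beta .\tag{3.3}$$

### B. The Toeplitz and Hankel determinant

From here on, $\alpha$ and $\beta$ inside a matrix expression stand for $\alpha(\Delta)$ and $\beta(\Delta)$. Applying $\det(I+XY)=\det(I+YX)$ to (1.6) and inserting (3.3), we obtain

$$\det\mathcal K=\Pi^2\det\begin{bmatrix}I-2B\beta&2B\alpha\\-2B^{\top}\alpha&I-2B^{\top}\beta\end{bmatrix}.\tag{3.4}$$

The reflection satisfies $JB^{\top}J=B$ and $J\Delta J=-\Delta$. It therefore commutes with $\beta$ and anticommutes with $\alpha$. After conjugation with $\operatorname{diag}(I,J)$, both diagonal blocks in (3.4) equal $I-2B\beta$, and both off-diagonal blocks equal $2B\alpha J$. Hence

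$$\det\mathcal K=\Pi^2\det H_+\det H_-,\qquad H_\pm=I-2B(\beta\pm\alpha J).\tag{3.5}$$

The two factors agree. Indeed, $\beta\pm\alpha J$ are symmetric matrices that are exchanged by conjugation with $J$, so

$$JH_-^{\top}J=I-2(\beta+\alpha J)B,\tag{3.6}$$

and this matrix has the same determinant as $H_+$.

Thus $Z=\pm c^{L/2}\,\Pi\det H_+$. Because $Z>0$, the determinant does not vanish for $c>0$. It is continuous in $c$, and it tends to $1$ as $c\to\infty$, since then $R\to0$. This fixes the sign, and we arrive at the first main result. **For all even $L\ge2$, all $M=2m+1\ge3$ and all $c>0$,**

$$\boxed{\,Z=c^{L/2}\prod_{j=1}^{L/2}\prod_{\mu=1}^{m}4\big(1+x_jy_\mu+c^2x_j^2\big)\;\det\!\Big[I-2B\big(\beta(\Delta)+\alpha(\Delta)J\big)\Big].}\tag{3.7}$$

The entries of the $m\times m$ matrix are given explicitly by (2.5) and (3.2).

For example, (3.7) gives $Z=c^5+4c^3+3c$ for $(L,M)=(2,5)$ and $Z=c^6+6c^4+8c^2$ for $(L,M)=(4,3)$. Both agree with direct enumeration.

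### C. Factorization for large $L$

Each sum $\sum_\pm r_\pm G(s_\pm)$ in (3.2) is $-c^{-2}$ times the divided difference of $G(s)/s$ at $s_\pm$. By Cauchy's formula, it is an integral over a fixed contour that avoids $\mathcal I$. On this contour, (2.1) shows that $1/F_{L+1}$ and $F_L/F_{L+1}-\rho$ are $O(\mathrm e^{-\gamma L})$. Moreover,

$$\frac{\rho}{s}=\frac{\kappa-1}2,\qquad \kappa_+^2-\kappa_-^2=\frac{c^2\tau}4\,(s_+-s_-).$$

Uniformly on $\mathcal I$, we therefore have

$$\alpha=-\frac{\tau}{8\Omega}+O(\mathrm e^{-\gamma L}),\qquad \beta=\frac14+O(\mathrm e^{-\gamma L}).\tag{3.8}$$

Let $H_\pm^\infty$ be the matrices obtained by dropping the error terms. As $\Delta$ is normal, $\|H_\pm-H^\infty_\pm\|\le C\mathrm e^{-\gamma L}$. The argument (3.6) still applies, so $\det H^\infty_+=\det H_-^\infty$.

Let $\mathbf 1\in\mathbb R^m$ be the vector of ones. Direct multiplication gives

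$$B\Delta=2(I-S^{\top})E,\qquad E=A-\mathbf 1e_1^{\top}.\tag{3.9}$$

Writing $\Omega$ also for the matrix $\Omega(\Delta)$, which commutes with $J$, we get

$$H^\infty_\pm=\tfrac12(I-S^{\top})\,(\Omega\pm EJ)\,\Omega^{-1}.\tag{3.10}$$

The matrices $\Omega$ and $A$ commute with $J$, and $\mathbf 1$ is $J$-even. Hence the four matrices $\Omega\pm EJ$ and $\Omega\pm E$ all preserve the $J$-even subspace, on which $EJ=E$. On the quotient by this subspace they act as $\Omega\mp A$ and $\Omega\pm A$, respectively. It follows that

$$\det(\Omega+EJ)\det(\Omega-EJ)=\det(\Omega+E)\det(\Omega-E).$$

By (2.8) and (3.9),

$$(I-S^{\top})(\Omega\pm E)=T\big[(1-\zeta^{-1})\,\phi_\pm\big],\qquad \phi_\pm=\Omega\pm(1+\cos\theta).\tag{3.11}$$

The symbols $\phi_\pm$ are analytic, even in $\theta$, and positive by (2.4). Since $\det(I-S^\top)=1$, we have found the factorization

$$(\det H_+^\infty)^2=\frac{\det T[(1-\zeta^{-1})\phi_+]\;\det T[(1-\zeta^{-1})\phi_-]}{4^m\,(\det\Omega)^2}.\tag{3.12}$$

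It remains to justify replacing $H_+$ by $H_+^\infty$. We have

$$\tfrac14(S+S^{\top})^2-\tfrac14\Delta^2=\tfrac12(SS^{\top}+S^{\top}S)\le I .$$

Since the square root is operator monotone, this gives $0\le A\le I+(I+\Delta^2/4)^{1/2}$. The right-hand side is the function $1+|\cos\theta|$ of $\Delta$. By (2.4), both $\Omega+A$ and $\Omega-A$ are then bounded below by a positive constant independent of $m$. Consequently $\|(\Omega+AJ)^{-1}\|\le C$.

The matrix $\Omega+EJ$ differs from $\Omega+AJ$ by the rank one term $-\mathbf 1e_m^{\top}$. By the block structure above, the denominator in the Sherman–Morrison formula is

$$\frac{\det(\Omega+EJ)}{\det(\Omega+AJ)}=\frac{\det(\Omega+E)}{\det(\Omega+A)}=\frac{\det T[(1-\zeta^{-1})\phi_+]}{\det T[\phi_+]} .$$

This ratio has a nonzero limit as $m\to\infty$, by (B.1) of Appendix B. So for large $m$ we have $\|(\Omega+EJ)^{-1}\|\le C\sqrt m$. Together with $\|(I-S^{\top})^{-1}\|\le m$, equation (3.10) yields $\|(H_+^\infty)^{-1}\|\le Cm^{3/2}$. Therefore

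$$\det H_+=\det H_+^\infty\,\big(1+O(m^{5/2}\mathrm e^{-\gamma L})\big),\tag{3.13}$$

provided that $m$ is large and the error term is small.

### D. Bulk, surface and corner free energies

A star will denote the value at $\theta=\pi/2$, so that

$$\Lambda_*=c\sqrt{2+c^2},\qquad \Omega_*^2=1+2c^2+2\Lambda_*,\qquad \Xi_*=1+\Lambda_*+\Omega_* .$$

For the double product, (2.1)–(2.3) give

$$\Pi^2=\prod_{\mu=1}^m c^{2L}F_{L+1}(s_+)F_{L+1}(s_-)\Big|_{\tau=\tau_\mu}=\prod_{\mu=1}^m\frac{\Xi^{L+1}}{4\Lambda}\,(1+\rho_+^{2L+2})(1+\rho_-^{2L+2})\Big|_{\tau=\tau_\mu}.$$

We apply (2.9) to $\log\Xi$, $\log\Lambda$ and $\log\Omega$. This gives

$$\begin{aligned}\log\Pi^2&=(L+1)\big[(m+1)\langle\log\Xi\rangle-\log\Xi_*\big]-m\log4-(m+1)\langle\log\Lambda\rangle+\log\Lambda_*+O(L\mathrm e^{-\gamma m}+m\mathrm e^{-\gamma L}),\\ \log\det\Omega&=(m+1)\langle\log\Omega\rangle-\log\Omega_*+O(\mathrm e^{-\gamma m}).\end{aligned}$$

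For the two determinants in (3.12), define the exponentially decaying Fourier coefficients

$$\ell_r^\pm=\big\langle\cos(r\theta)\,\log\phi_\pm\big\rangle ,$$

and use (B.1) with $a=-1$. Here $\exp(-2\sum_{r\text{ odd}}\ell^\pm_r)=(\phi_\pm(-1)/\phi_\pm(1))^{1/2}$, with the sum over positive $r$. By (2.4), the product $\phi_+\phi_-=2(c^2+\Lambda-\cos\theta)$ takes the values $4c^2$, $4(1+c^2)$ and $2(c^2+\Lambda_*)$ at $\zeta=1$, $-1$ and $\mathrm i$. Thus

$$\begin{aligned}\sum_\pm\log\det T[(1-\zeta^{-1})\phi_\pm]={}&(m+1)\big\langle\log2(c^2+\Lambda-\cos\theta)\big\rangle+\log\frac{\sqrt{1+c^2}}{2c\,(c^2+\Lambda_*)}\\&+2\sum_\pm\sum_{r=1,3,5,\dots}r\,(\ell_r^\pm)^2+O(\mathrm e^{-\gamma m}).\end{aligned}\tag{3.14}$$

Inserting these expansions into (3.7), (3.12) and (3.13), we obtain the second main result. **Fix $c>0$. Let $L\to\infty$ through even values and $M\to\infty$ through odd values, with $\log L=o(M)$ and $\log M=o(L)$. Then**

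$$\boxed{\,\log Z=(L+1)(M+1)\,f+(L+1)\,g_{\leftrightarrow}+(M+1)\,g_{\updownarrow}+g_0+O\big(L\mathrm e^{-\gamma M}+M^3\mathrm e^{-\gamma L}\big),}\tag{3.15}$$

where

$$f=\tfrac14\langle\log\Xi\rangle,\qquad g_{\leftrightarrow}=\tfrac12\log\frac c{\Xi_*},\qquad g_{\updownarrow}=\tfrac14\Big\langle\log\frac{c^2+\Lambda-\cos\theta}{8\Lambda\Omega^2}\Big\rangle,\tag{3.16}$$

$$g_0=\frac12\log\frac{8\sqrt{1+c^2}\;\Lambda_*\Omega_*^2}{c^2(c^2+\Lambda_*)}+\sum_{r=1,3,5,\dots}r\big[(\ell_r^+)^2+(\ell_r^-)^2\big].\tag{3.17}$$

## IV. DISCUSSION

We have expressed the number of dimer coverings of a triangular lattice rectangle as a double product times a determinant of order $(M-1)/2$, and we have expanded its logarithm up to exponentially small terms. Table I rewrites this expansion in powers of $L$ and $M$.

The bulk value at $c=1$ is the known entropy per site of the triangular lattice [5]. The expansion is already useful for small systems. For $(L,M)=(4,5)$ and $c=1$, formula (3.7) gives $Z=195$, while (3.15) without the error term gives about $190$.

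**Table I.** Coefficients in the expansion of $\log Z$.

| Term | Origin | Coefficient | Value at $c=1$ |
|---|---|---|---|
| $LM$ | bulk | $f$ | $0.4286$ |
| $L$ | two straight sides | $f+g_\leftrightarrow$ | $-0.4028$ |
| $M$ | two zigzag sides | $f+g_\updownarrow$ | $-0.4856$ |
| $1$ | four corners | $f+g_\leftrightarrow+g_\updownarrow+g_0$ | $0.716$ |

On the square lattice, the constant term is a function of the aspect ratio [14]. Here it is a number that depends only on $c$.

This does not follow from the bulk gap alone. Both symbols in (3.12) vanish at $\zeta=1$, and a zero of a symbol usually produces a power of $m$. In our case the zero enters through the one-sided factor $1-\zeta^{-1}$, and Appendix B shows that such a factor changes only the constant.

Two extensions remain open. For an even number of rows, the last block of the Schur complement is modified by a matrix of large rank, so the splitting (1.6) is lost. For unequal weights on the two slanted directions, the identity (A.2) fails. We expect (3.15) to hold unchanged for even $M$, but have not proved this.

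## Appendix A: Identities for $D^{-1}$

For even $L$, multiplication by $D$ verifies that

$$(D^{-1})_{ij}=\begin{cases}-1,& i\text{ odd},\ j\text{ even},\ i<j,\\ +1,& i\text{ even},\ j\text{ odd},\ i>j,\\ 0,&\text{otherwise}.\end{cases}\tag{A.1}$$

We have $D=-QP^{\top}+e_Le_L^{\top}$ and $Qu=Pv=e_L$. Therefore $Q^{-1}DP^{-\top}=-I+uv^{\top}$. Since $v^{\top}u=0$, inversion and then transposition give

$$P^{\top}D^{-1}Q=-(I+uv^{\top}),\qquad Q^{\top}D^{-1}P=I+vu^{\top}.\tag{A.2}$$

Shifting both indices in (A.1) shows that $N^{\top}D^{-1}N=D^{-1}+pq^{\top}-qp^{\top}$. Hence

$$P^{\top}D^{-1}P+Q^{\top}D^{-1}Q=2D^{-1}+2N^{\top}D^{-1}N=4D^{-1}+uv^{\top}-vu^{\top}.\tag{A.3}$$

## Appendix B: A limit theorem for $\det T[\psi]$

Let $\phi=\exp\sum_{r\in\mathbb Z}\ell_r\zeta^r$, where the coefficients $\ell_{-r}=\ell_r$ decay exponentially. We prove that, uniformly for $|a|\le1$,

$$\det T\big[(1+a\zeta^{-1})\phi\big]=\frac1{\phi(\mathrm i)}\exp\Big[(m+1)\ell_0+2\sum_{r=1,3,\dots}\big(r\ell_r^2+a^r\ell_r\big)\Big]\big(1+O(\mathrm e^{-\gamma m})\big).\tag{B.1}$$

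The constants in this appendix may depend on $\phi$. The proof follows the operator method of Widom [15], in the form developed for Toeplitz plus Hankel matrices by Basor and Ehrhardt [16]. We give it in full, because we need two reflecting ends and a zero on the circle.

**Removing the symmetric part.** Put

$$\eta=2\sum_{r=1,3,\dots}\ell_r\zeta^{-r},\qquad g=\phi\,\mathrm e^{-\eta},\qquad h=(1+a\zeta^{-1})\,\mathrm e^{\eta}=\sum_{r\ge0}h_r\zeta^{-r}.$$

Then $h_0=1$, and $g$ is symmetric. Also $\langle\log g\rangle=\ell_0$ and $\log g(\mathrm i)+\log g(-\mathrm i)=2\log\phi(\mathrm i)$. By (2.8) and (2.9), the left side of (B.1) equals

$$\det T[h]\cdot\phi(\mathrm i)^{-1}\,\mathrm e^{(m+1)\ell_0}\big(1+O(\mathrm e^{-\gamma m})\big).$$

**Passing to the half-line.** Set $h_r=0$ for $r<0$. By (2.6) and (2.7),

$$T[h]_{kl}=U_{kl}+G_{kl}+O(\mathrm e^{-\gamma m}),\qquad U_{kl}=h_{k-l},\quad G_{kl}=(-1)^{l+1}h_{k+l}.$$

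Regard $U$ and $G$ as matrices indexed by all $k,l\ge1$. The matrix $U$ is lower triangular with unit diagonal. The entries of its inverse are coefficients of $\mathrm e^{-\eta}/(1+a\zeta^{-1})$, so they are bounded uniformly for $|a|\le1$. Hence $|(U^{-1}G)_{kl}|\le C\mathrm e^{-\gamma l}$.

Multiply $T[h]$ on the left by the $m\times m$ section of $U^{-1}$. This leaves its determinant unchanged. Since $U^{-1}$ is lower triangular, the result is the section of $I+U^{-1}G$, up to entries of size $O(m\mathrm e^{-\gamma m})$.

Now multiply row $k$ by $\mathrm e^{-\gamma k/2}$ and column $l$ by $\mathrm e^{\gamma l/2}$. The entries of $U^{-1}G$ become $O(\mathrm e^{-\gamma(k+l)/2})$. The error entries and the omitted tail are then exponentially small in trace norm. Consequently

$$\det T[h]=d(a)+O(\mathrm e^{-\gamma m}),\qquad d(a)=\det(I+U^{-1}G),\tag{B.2}$$

uniformly for $|a|\le 1$, and $d$ is continuous on the closed disk. It therefore suffices to evaluate $d(a)$ for $|a|<1$.

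**Evaluating the constant.** For $|a|<1$ we have $h=\mathrm e^{\xi}$, where

$$\xi=\eta+\log(1+a\zeta^{-1})=\sum_{r\ge1}\xi_r\zeta^{-r}$$

has exponentially decaying coefficients. Define $T_\infty[\psi]$ on $\ell^2(\mathbb N)$ as in (2.7), keeping only the reflection at $0$. Property (2.8) still holds, and $T_\infty[h]=U+G$. With $S$ now the shift on $\ell^2(\mathbb N)$, put

$$X=\sum_r\xi_r(S^{\top})^r,\qquad Y=T_\infty[-\xi^*]=-\sum_r(-1)^r\xi_rS^r,\qquad W=T_\infty[\xi+\xi^*].$$

Then $W=X-Y+G_\xi$, where $(G_\xi)_{kl}=(-1)^{l+1}\xi_{k+l}$ is trace class.

We have $U=\mathrm e^X$. Applying (2.8) to $h=\mathrm e^{-\xi^*}\mathrm e^{\xi+\xi^*}$ gives $U+G=\mathrm e^Y\mathrm e^W$. So $d(a)=\det\Phi(1)$, where $\Phi(t)=\mathrm e^{-tX}\mathrm e^{tY}\mathrm e^{tW}$. Differentiating,

$$\mathrm e^{tX}\,\Phi'(t)\Phi(t)^{-1}\,\mathrm e^{-tX}=-X+Y+\mathrm e^{tY}W\mathrm e^{-tY}=G_\xi+\int_0^t\mathrm e^{sY}[Y,W]\,\mathrm e^{-sY}\,\mathrm ds .$$

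The commutator $[Y,W]=[Y,X]+[Y,G_\xi]$ is trace class, and $\operatorname{tr}[Y,G_\xi]=0$. We take traces, integrate over $0\le t\le1$, and use $\operatorname{tr}[S^r,(S^{\top})^{r'}]=r\delta_{rr'}$. This gives

$$\log d(a)=\operatorname{tr}G_\xi+\tfrac12\operatorname{tr}[Y,X]=\sum_{k\ge1}(-1)^{k+1}\xi_{2k}+\frac12\sum_{r\ge1}(-1)^{r+1}r\,\xi_r^2 .\tag{B.3}$$

Here $\xi_r=2\ell_r+a^r/r$ for odd $r$, and $\xi_r=-a^r/r$ for even $r$. The terms containing only $a$ contribute $-\frac12\log(1+a^2)$ to the first sum and $+\frac12\log(1+a^2)$ to the second, so they cancel. What remains is

$$\log d(a)=2\sum_{r=1,3,\dots}\big(r\ell_r^2+a^r\ell_r\big).$$

By continuity this formula holds for $|a|\le1$. In particular $d(a)$ is bounded away from zero, so the error in (B.2) is also a relative error. This proves (B.1).
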